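\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Irr}{\operatorname{Irr}}

\begin{document}
\title[Nilpotent fixed-point-free groups of automorphisms]{Fitting height of finite groups admitting a nilpotent fixed-point-free group of automorphisms of non-coprime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite soluble group; fixed-point-free action; Fitting height; Hall--Higman type theorems}

\begin{abstract}
Let a finite nilpotent group $A$ act fixed-point-freely on a finite soluble group $G$. It is conjectured that the Fitting height $h(G)$ is at most the composition length $\ell(A)$. Let $H\neq1$ be a Hall subgroup of $G/F(G)$ such that every prime dividing its index is coprime to $|A|$ and has abelian Sylow subgroups in $G/F(G)$. We prove that $h(G)\leqslant \ell(A)+h(H)-1+\varepsilon$, where $\varepsilon$ counts certain primes of the form $2^k+1$ dividing the index. In particular, the conjectured bound holds when $H$ is nilpotent and $\varepsilon=0$. The group $A$ is an arbitrary nilpotent group: no regular orbits are assumed, and $|A|$ and $|G|$ may both be even. The conjecture in general is not settled here.
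\end{abstract}
\maketitle

\section{Introduction}

A group $A$ acts on a group $G$ \emph{fixed-point-freely} if $C_G(A)=1$. We write $h(G)$ for the Fitting height of a finite soluble group $G$, and $\ell(A)$ for the number of prime factors of $|A|$ counted with multiplicities. Thompson's theorem~\cite{tho} says that $G$ is nilpotent if $|A|$ is a prime. It led to the conjecture that
\begin{equation}\label{conj}
h(G)\leqslant \ell(A)
\end{equation}
whenever $C_G(A)=1$ and either $(|A|,|G|)=1$ or $A$ is nilpotent.

For coprime actions, cases of \eqref{conj} were proved by Shult~\cite{shu}, Gross~\cite{gro} and Berger~\cite{ber}, and Turull~\cite{tur} obtained the bound $2\ell(A)$ for soluble $A$. The coprime conjecture was recently proved in full by Turull and Yang~\cite{ty}.

Much less is known without coprimeness. Dade~\cite{dad} gave a bound exponential in $\ell(A)$ for nilpotent $A$, and Jabara~\cite{jab} gave the bound $7\ell(A)^2$ for cyclic $A$. Jabara's bound is the source of the quadratic estimate of Khukhro and Moens~\cite{km} for automorphisms satisfying a polynomial identity. Ercan and G\"ulo\u{g}lu~\cite{eg} have now proved \eqref{conj} for cyclic $A$ and $G$ of odd order.

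The closest results for arbitrary nilpotent $A$ are those of G\"ulo\u{g}lu and Ercan~\cite{ge}. Let $\pi$ be the set of common prime divisors of $|A|$ and $|G|$, and suppose that a Hall $\pi$-subgroup of $G$ is nilpotent. They prove that $h(G)\leqslant 2\ell(A)$. If in addition $A$ acts with regular orbits, they prove that $h(G)\leqslant\ell(A)+2d$, where $d$ is the derived length of this Hall subgroup.

We remove the factor $2$, the term $2d$ and the assumption on regular orbits, at the price of assuming that the remaining Sylow subgroups are abelian. A few small primes need separate accounting.

\begin{definition}\label{d1}
Let $A$ act on a finite soluble group $G$. A Hall subgroup $H$ of $\bar G=G/F(G)$ is \emph{admissible} if, for every prime $s$ dividing $|\bar G:H|$, the Sylow $s$-subgroups of $\bar G$ are abelian and $s$ does not divide $|A|$.

A pair of primes $(p,s)$ is \emph{critical} if either $p=2$ and $s$ is a Fermat prime, or $(p,s)=(3,2)$. Let $\varepsilon(H)$ be the number of primes $s$ dividing $|\bar G:H|$ that belong to a critical pair $(p,s)$ for which $H$ has a non-abelian Sylow $p$-subgroup.
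\end{definition}

\begin{theorem}\label{t1}
Let a finite nilpotent group $A$ act fixed-point-freely on a finite soluble group $G$. If $G/F(G)$ has a nilpotent admissible Hall subgroup $H$, then $h(G)\leqslant\ell(A)+\varepsilon(H)$. In particular, \eqref{conj} holds if $\varepsilon(H)=0$.
\end{theorem}

For example, let $|A|$ and $|G|$ have no common odd prime divisor, and let the Sylow subgroups of odd order in $G/F(G)$ be abelian. Then $h(G)$ exceeds $\ell(A)$ by at most the number of Fermat primes dividing $|G/F(G)|$, whatever the Sylow $2$-subgroups of $A$ and $G$ are. The bound $\ell(A)$ is attained (Remark~\ref{r-sharp}).

Every group has admissible Hall subgroups, and Theorem~\ref{t1} has the following extension to all of them.

\begin{theorem}\label{t2}
Let a finite nilpotent group $A$ act fixed-point-freely on a finite soluble group $G$, and let $H\neq 1$ be any admissible Hall subgroup of $G/F(G)$. Then
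$$h(G)\leqslant \ell(A)+h(H)-1+\varepsilon(H).$$
\end{theorem}

These theorems fall short of the full conjecture. The method does not handle two consecutive terms of a tower each of which is non-abelian or of order not coprime to $|A|$. We also do not know whether $\varepsilon(H)$ can be omitted.

The general scheme is to follow, along a tower, the stabilizers in $A$ of the translates of a linear functional. This idea is due to Turull and Yang, and we know it from the account in~\cite{eg}. An abelian term of coprime order shortens the stabilizer by one step, because such a group is permutation isomorphic to its dual. That argument is not available in the non-coprime case, and \cite{eg} replaces it by a regular orbit theorem for cyclic groups.

Our main tool, Proposition~\ref{p-two}, needs neither duality nor regular orbits for a non-coprime term $P$. It passes over $P$ using the preceding term $Q$, and gains two steps at once. If it did not, a subgroup of prime index in the current stabilizer would preserve every $Q$-orbit in an orbit of $QP$. A suitable $Q$-invariant idempotent of the group algebra of $P$ then produces a fixed point of $A$. The quadratic function in Lemma~\ref{l-all} has a counterpart in \cite[Proposition~2.3]{eg}.

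\section{Preliminaries}

All groups are finite, all modules are finite-dimensional, and actions are on the right. We write $B_\omega$ for the stabilizer of a point $\omega$ in a group $B$, and $N_B(\Delta)$ for the stabilizer of a set $\Delta$. For $B\leqslant A$, let $\ell(A:B)$ be the number of prime factors of $|A:B|$ counted with multiplicities. If $B$ is nilpotent, then $B_p$ and $B_{p'}$ are its Sylow $p$-subgroup and its $p$-complement.

If a nilpotent group $B$ has no non-zero fixed vectors on a module in characteristic $p$, then neither has $B_{p'}$. Hence $B$ has none on any section, dual or scalar extension of this module. We use this without further mention.

\begin{lemma}\label{l-fpf}
Let a nilpotent group $A$ act fixed-point-freely on a soluble group $G$. Then $A$ acts fixed-point-freely on every $A$-invariant section of $G$, and every $A$-invariant subgroup of $G$ has an $A$-invariant Sylow $p$-subgroup for each $p$.
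\end{lemma}

\begin{proof}
If $L\leqslant G$ is $A$-invariant, then $A$ is a Carter subgroup of $LA$, and Carter subgroups map onto Carter subgroups in quotients. This gives the first assertion. For the second, see \cite[Lemma~8.1]{dad} and \cite[Section~4]{ge}.
\end{proof}

We recall Glauberman's lemma \cite[13.8, 13.9]{isa}. Let $B$ act coprimely on a soluble group $Q$, and let $QB$ act on a set on which $Q$ is transitive. Then $B$ has a fixed point, and $C_Q(B)$ is transitive on the fixed points of $B$.

\begin{lemma}\label{l-dual}
Let $B$ act coprimely on an abelian group $Q$, and let $QB$ act on a set containing $\omega$. If $\mu\in\Irr Q$ and $Q_\omega\leqslant\ker\mu$, then there is $y\in Q$ with
$$B_{\omega^y}=N_B(\omega^Q)\cap B_\mu .$$
\end{lemma}

\begin{proof}
The group $N=N_B(\omega^Q)$ contains the stabilizer in $B$ of every point of $\omega^Q$, and it fixes one of these points. So $\omega^Q\cong Q/Q_\omega$ as $N$-sets. The latter $N$-set is isomorphic to $\Irr(Q/Q_\omega)$ by \cite[13.24]{isa}. Take the point corresponding to $\mu$.
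\end{proof}

\begin{lemma}\label{l-idem}
Let $V$ be a $kPA$-module, where $A$ normalizes $P$ and $C_V(A)=0$. Let $e\in kP$ be an idempotent that is fixed by a subgroup $B\leqslant A$ and satisfies $ee^a=0$ for all $a\in A\setminus B$. Then $C_{Ve}(B)=0$.
\end{lemma}

\begin{proof}
Let $w\in C_{Ve}(B)$, and let $a$ run over a right transversal of $B$ in $A$. The subspaces $Ve^a$ are independent, and $\sum_a w^a$ is fixed by $A$. Hence $w=0$.
\end{proof}

We need the non-modular Hall--Higman theorem in the following form \cite[Satz~V.17.13]{hup}.

\begin{theorem}\label{t-hh}
Let a cyclic group $T$ of order coprime to $p$ act on an extra-special group $P$ of order $p^{2n+1}$. Suppose that $T$ centralizes $Z(P)$ and that each non-trivial element of $T$ acts fixed-point-freely on $P/Z(P)$. Let $W$ be a module for $PT$, over an algebraically closed field of characteristic not dividing $|PT|$, that is faithful and irreducible for $P$. Then every linear character of $T$ occurs in $W$, unless $|T|=p^n+1$, in which case exactly one is missing.
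\end{theorem}

An \emph{$A$-tower} of length $h$ is a sequence $P_1,\dots,P_h$ of $A$-invariant subgroups with the following properties~\cite{tur}:
\begin{itemize}
\item $P_i$ is a $p_i$-group, $p_i\neq p_{i+1}$, and $P_i$ normalizes $P_j$ for $i<j$;
\item the groups $\bar P_i=P_i/K_i$ are non-trivial, where $K_h=1$ and $K_i=C_{P_i}(\bar P_{i+1})$ for $i<h$.
\end{itemize}
The length of a tower in a soluble group is at most its Fitting height~\cite{tur}. We put $E_i=\bar P_i/\Phi(\bar P_i)$ and $X_i=P_1\cdots P_iA$, with $X_0=A$.

\begin{lemma}\label{l-sub}
In a tower, $C_{P_j}(\bar P_l)\leqslant K_j$ for $j<l$. Consequently, any subsequence in which consecutive primes are different is again a tower.
\end{lemma}

\begin{proof}
Suppose that $x\in P_j$ centralizes $\bar P_l$ and $l>j+1$. Then $[P_{l-1},x]$ also centralizes $\bar P_l$, so $x$ centralizes $\bar P_{l-1}$. Induction gives the first assertion. By downward induction, the kernels defined by a subsequence are then contained in the original ones.
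\end{proof}

\begin{lemma}\label{l-exist}
Let a nilpotent group $A$ act fixed-point-freely on a soluble group $G$ of Fitting height $h\geqslant1$. There is a chief factor $V$ of $GA$ inside $F(G)$ such that $V\rtimes(G/C_G(V))$ has an $A$-tower $P_1,\dots,P_h$ with $P_h=V$ and $P_i\leqslant G/C_G(V)$ for $i<h$.
\end{lemma}

\begin{proof}
We prove at the same time, by induction on $h$, that $G$ has an $A$-tower of length $h$ whose last term lies in $F(G)$. The case $h=1$ is clear.

The centralizers in $G$ of the chief factors of $GA$ inside $F(G)$ intersect in $F(G)$. So $G_0=G/C_G(V)$ has Fitting height $h-1$ for one such factor $V$, say a $q$-group. By induction $G_0$ has an $A$-tower of length $h-1$ whose last term lies in $F(G_0)$. Since $O_q(G_0)=1$, we may append $V$.

To lift this tower to $G$, choose an $A$-invariant Sylow $p_{h-1}$-subgroup of the inverse image of $P_{h-1}$. By the Frattini argument its normalizer covers $P_1\cdots P_{h-1}$. Continue inside this normalizer with $P_{h-2}$, and so on, and finally append $O_q(G)$. The kernels of the lifted sequence map into the old kernels, so it is a tower.
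\end{proof}

The next reduction is standard; compare~\cite{tur}.

\begin{lemma}\label{l-irr}
The terms of an $A$-tower can be replaced by subgroups so that we again have an $A$-tower, $\bar P_1$ is an irreducible $A$-module, and the following hold for $i>1$.
\begin{itemize}
\item[\rm(a)] $E_i$ is an irreducible $X_{i-1}$-module and $C_{E_i}(P_{i-1})=1$.
\item[\rm(b)] $\Phi(\bar P_i)=\bar P_i'$ is elementary abelian, is central in $\bar P_i$, and is centralized by $P_{i-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace $P_1$ by a minimal $A$-invariant subgroup not contained in $K_1$. For $i=2,3,\dots$ in turn, replace $P_i$ by a minimal $X_{i-1}$-invariant subgroup whose image in $\bar P_i$ is not centralized by $P_{i-1}$. As $E_{i-1}$ is irreducible, this only replaces $\bar P_{i-1}$ by its quotient by a subgroup of $\Phi(\bar P_{i-1})$, and it does not change the earlier kernels.

By minimality, $\bar P_i=[\bar P_i,P_{i-1}]$, and $P_{i-1}$ centralizes every proper $X_{i-1}$-invariant subgroup of $\bar P_i$. This gives (a), and shows that $\Phi(\bar P_i)$ is centralized by $P_{i-1}$ and hence by $[\bar P_i,P_{i-1}]$. Since $P_{i-1}$ is fixed-point-free on $\bar P_i/\bar P_i'$, we have $\Phi(\bar P_i)=\bar P_i'$. Finally, $[x,y]^{p_i}=[x^{p_i},y]=1$ in $\bar P_i$.
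\end{proof}

\section{Hall--Higman type theorems for stabilizers of vectors}\label{s-hh}

In this section $A$ is nilpotent, $P$ is a $p$-group normalized by $A$, and $k$ is an algebraically closed field of characteristic different from $p$. For $\theta\in\Irr P$ let $e_\theta\in kP$ be the corresponding central idempotent. For a set $\Theta$ of characters put $e_\Theta=\sum_{\theta\in\Theta}e_\theta$. We say that $\theta$ \emph{occurs in} a vector $v$ if $ve_\theta\neq0$.

\begin{proposition}\label{p-one}
Suppose that $P$ is abelian and is centralized by $A_p$. Let $V$ be a $kPA$-module with $C_V(A)=0$, and let $\lambda\in\Irr P$ occur in $v\in V$. Then $A_{v^x}<A_\lambda$ for some $x\in P$.
\end{proposition}

\begin{proof}
We have $P_v\leqslant\ker\lambda$. By Lemma~\ref{l-dual}, for some $x\in P$ the stabilizer of $v^x$ in $A_{p'}$ fixes $\lambda$. As $A_p$ also fixes $\lambda$, we get $A_{v^x}\leqslant A_\lambda$. So $A_{v^x}$ fixes the non-zero vector $v^xe_\lambda$, and the inclusion is strict by Lemma~\ref{l-idem}.
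\end{proof}

For the rest of the section we assume the following.
\begin{itemize}
\item[(i)] $Q$ is an abelian $s$-group, where the prime $s$ does not divide $p|A|$. The group $A$ acts on $Q$, the group $QA$ acts on $P$, and $Q/C_Q(P)$ is elementary abelian.
\item[(ii)] $Z=P'=\Phi(P)$ is elementary abelian, is central in $P$, and is centralized by $Q$. Both $Q$ and $A$ are fixed-point-free on $E=P/Z$.
\item[(iii)] The characteristic of $k$ does not divide $ps|A|$, and $V$ is a $kPQA$-module with $C_V(A)=C_V(P)=0$.
\end{itemize}

For a subgroup $K$ of index $s$ in $Q$ containing $C_Q(P)$, put $P_K=C_P(K)$. These subgroups generate $P$, and $E$ is the direct product of the groups $P_K/Z$. They also commute pairwise. Indeed, if $K\neq K'$, $x\in P_K$, $y\in P_{K'}$ and $t\in K\setminus K'$, then $[x,y]=[x,y]^t=[x,y^t]$, while $P_{K'}=[P_{K'},t]Z$. Hence the restriction of $\theta\in\Irr P$ to $P_K$ is a multiple of one irreducible character, which we denote by $\theta_K$.

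Let $0\neq v\in V$. We say that $K$ is \emph{attached to} $v$ if some $\theta$ occurs in $v$ such that one of the following holds:
\begin{itemize}
\item $\theta_K$ is non-linear;
\item $Z$ fixes $v$ and $\theta_K\neq1$.
\end{itemize}
Some $K$ is always attached to $v$, since $Z$ fixes $v$ when only linear characters occur in $v$.

\begin{proposition}\label{p-two}
Assume {\rm (i)--(iii)}. Let $K$ be attached to $v$, let $\mu$ be a character of $Q$ with kernel $K$, and put $C=A_\mu$. Then there is $g\in QP$ with
$$\ell(A:A_{v^g})\geqslant\ell(A:C)+1 .$$
If $P$ is abelian or $(p,s)$ is not critical, then there is $g\in QP$ with
$$\ell(A:A_{v^g})\geqslant\ell(A:C)+2 .$$
\end{proposition}

The proof occupies the rest of the section. Note that $[Q,C]\leqslant K$. After extension of scalars, $P_K/Z$ is the sum of the weight spaces of $Q$ on $E$ for the non-trivial powers of $\mu$. Each of these powers has stabilizer $C$ in $A$. By Lemma~\ref{l-idem},
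\begin{equation}\label{e-fpf}
C_{p'}\ \text{ is fixed-point-free on }\ P_K/Z .
\end{equation}

Let $\Omega$ be the $QP$-orbit of $v$, and put $N=N_C(\Omega)$. The group $Q$ transitively permutes the $P$-orbits in $\Omega$, so $N$ stabilizes one of them, say $\Delta$. Put $R=N_Q(\Delta)$ and $R_0=R\cap K$. The group $R$ fixes a point of $\Delta$, and we may take this point as $v$. The subgroup $K$ remains attached to $v$, and we fix a corresponding character $\theta$.

The orbits of $R_0$ on $\Delta$ will be called \emph{classes}. The groups $N$, $R$ and $P_K$ all act on the set $\mathcal D$ of classes. Call a class \emph{free} if $R=R_0$ or if $R$ does not fix it.

\begin{lemma}\label{l-free}
If $\delta$ is a free class, then $N_\delta=A_\omega$ for some $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Let $\omega\in\delta$. Since $|R:R_0|$ is $1$ or $s$, we have $Q_\omega=R_\omega\leqslant R_0\leqslant K$. By Lemma~\ref{l-dual}, $N_C(\omega^Q)$ is the stabilizer in $A$ of a point of $\omega^Q$. As $\omega^Q\cap\Delta=\omega^R$, this subgroup is the stabilizer in $N$ of the orbit $\delta^R$. This is a regular orbit of $R/R_0$. Since $N$ centralizes $R/R_0$, the stabilizer acts on this orbit by translations. These are trivial because $s\nmid|N|$. So $N_C(\omega^Q)=N_\delta$.
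\end{proof}

We now map $\mathcal D$ onto an affine space. The set of $Z$-orbits on $\Delta$ is an affine space with translation group $M=P/P_vZ$, and $RN$ acts on it by affine maps. Form a quotient $\bar M$ of this space by factoring out, in turn,
\begin{itemize}
\item the translations in $[M,R_0]$;
\item if $R\neq R_0$, the translations fixed by $R$;
\item if $N=C$, the translations fixed by $C_{p'}$.
\end{itemize}
We obtain a surjection $\psi\colon\mathcal D\to\bar M$ that commutes with the actions of $RN$ and $P_K$.

The group $P_K/Z$ is centralized by $R_0$. The group $R$ is fixed-point-free on it if $R\neq R_0$, and so is $C_{p'}$ by \eqref{e-fpf}. Hence the image of $P_K$ in $M$ embeds in each of the above quotients. In other words, $P_K$ acts on $\bar M$ as a group of translations
$$I\cong P_K/J,\qquad\text{where } J=P_K\cap P_vZ .$$

If $Z$ fixes $v$, then $J\leqslant P_v\leqslant\ker\theta$, so $I\neq1$. Suppose that $\theta_K$ is non-linear, of degree $p^n$. Then $P_K/Z(\theta_K)$ is a symplectic space of order $p^{2n}$. The image of $J$ in it is totally isotropic, because $J'\leqslant P_v\cap Z\leqslant\ker\theta$. The form depends only on the restriction of $\theta$ to $Z$, so $Q/K$ acts on this space, without non-zero fixed vectors. Thus
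\begin{equation}\label{e-size}
|I|\geqslant p^n\quad\text{and}\quad s\mid p^{2n}-1\qquad\text{if }\theta_K(1)=p^n>1 .
\end{equation}

If $R=R_0$ and $N<C$, then all classes are free. In every other case $\bar M$ has a distinguished point $0$: the unique fixed point of $R$ if $R\neq R_0$, and the unique fixed point of $C_{p'}$ if $N=C$. The two descriptions agree when both apply. The point $0$ is fixed by $N$, and every class $\delta$ with $\psi(\delta)\neq0$ is free. Moreover $|I|\geqslant3$ in these cases, since $I\neq 1$ admits a fixed-point-free group of automorphisms.

In all cases there is a free class $\delta$ with $N_\delta<C$. Indeed, any free class will do if $N<C$, and any class with $\psi(\delta)\neq0$ will do if $N=C$. By Lemma~\ref{l-free}, this proves the first assertion of the proposition.

From now on, suppose that $P$ is abelian or $(p,s)$ is not critical, and that the second assertion is false. By Lemma~\ref{l-free},
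\begin{equation}\label{e-tight}
\ell(C:N_\delta)\leqslant1\quad\text{for every free class }\delta .
\end{equation}

\begin{lemma}\label{l-all}
Some subgroup $D\leqslant N$ of prime index in $C$ fixes every class.
\end{lemma}

\begin{proof}
If $N<C$, put $D=N$. By \eqref{e-tight} it has prime index and fixes all free classes. If also $R=R_0$, we are done.

Let $N=C$. Then $\bar M$, with origin $0$, is a $C$-module without non-zero fixed vectors. If $\psi(\delta)=m\neq0$, then $C_\delta\leqslant C_m<C$. So $C_\delta=C_m$ has prime index and is normal in $C$. Suppose that $C_m\neq C_{m'}$ for non-zero $m,m'$. The fixed spaces of these two subgroups are submodules with zero intersection. Hence $m+m'$ is non-zero and has stabilizer $C_m\cap C_{m'}$, which does not have prime index, a contradiction. So all the $C_m$ with $m\neq0$ are one subgroup $D$.

In both remaining cases $D$ fixes every class outside $\psi^{-1}(0)$. Consider a $P_K$-orbit of classes that meets $\psi^{-1}(0)$. Choose $\delta$ in it with $\psi(\delta)\neq0$, and let $L$ be the stabilizer of $\delta$ in $P_K$. Fix $d\in D$ and put $f(x)=x^dx^{-1}$ for $x\in P_K$. Then $d$ fixes $\delta^x$ if and only if $f(x)\in L$. So $f(x)\in L$ for all $x$ outside one coset $x_0J\neq J$, and we must show this for all $x$.

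Modulo $Z$ the map $f$ is a homomorphism. The complement of $x_0J$ generates $P_K$, because $|I|\geqslant3$. Hence $f(x)\in LZ$ for all $x$. If $Z$ fixes $v$, then $Z\leqslant L$ and we are done.

Otherwise $\theta_K$ is non-linear, so $(p,s)$ is not critical. Let $F(x)$ be the image of $f(x)$ in the abelian group $LZ/L$, written additively. We have
$$f(xy)=f(x)f(y)[f(y),x^{-1}],$$
so $F(xy)-F(x)-F(y)$ is a bilinear function on $P_K/Z$. Also $F$ vanishes on $Z$. Thus $F$ is a function on $P_K/Z$ whose third differences vanish, and it is zero outside $x_0J$.

By \eqref{e-size}, $|I|\geqslant9$ if $p=3$, since then $s\neq2$. Likewise $|I|\geqslant8$ if $p=2$, since then $s\neq3,5$. So there are $a,b,c\in I$ all of whose seven non-empty subsums are non-zero. Namely, take $a=b=c\neq0$ if $p\geqslant5$; take $a=b$ and $c$ independent if $p=3$; and take three independent vectors if $p=2$. For $x\in x_0J$, the third difference of $F$ in directions lifting $a,b,c$ expresses $F(x)$ through seven values at points outside $x_0J$. Hence $F=0$.
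\end{proof}

The subgroup $D$ stabilizes every $R$-orbit on $\Delta$, and so every $Q$-orbit on $\Omega$. In particular, $D$ fixes $v$. Put $\Gamma=N_A(\theta^Q)$.

\begin{lemma}\label{l-theta}
The group $D$ stabilizes the orbit $\theta^R$, so $D\leqslant\Gamma\cap C$. Moreover, $[P_K,D]\leqslant\ker\theta_K$.
\end{lemma}

\begin{proof}
In the permutation module $k\Delta$, let $u$ be the image of the basis vector $v$ under $e_{\theta^R}$. It is non-zero, because the natural map $k\Delta\to V$ sends it to $ve_{\theta^R}\neq0$. It is $R$-invariant, so it is a linear combination of $R$-orbit sums and is therefore fixed by $D$. Since $D$ normalizes $R$, it follows that $D$ stabilizes $\theta^R$.

Next, $[P_K,D]$ fixes every class. For $x\in P_K$ the class of $v^x$ is a single point. So $[P_K,D]$ acts trivially on the $P_K$-submodule of $V$ generated by $v$, and $\theta_K$ is a constituent of this submodule.
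\end{proof}

We reach a contradiction in each of two cases.

\medskip
\noindent\textbf{Case 1: $\theta_K$ is not $Q$-invariant.} This includes the case of linear $\theta_K$, since $Q$ is fixed-point-free on $E$.

We first show that $C\not\leqslant\Gamma$. Otherwise, by Glauberman's lemma, $C$ fixes a $Q$-conjugate $\chi$ of $\theta_K$. Let $\zeta$ be the linear character of $Z$ under $\chi$, and put
$$Y=\{x\in P_K\mid[x,P_K]\leqslant\ker\zeta\}.$$
The irreducible characters of $P_K$ over $\zeta$ correspond naturally to the extensions of $\zeta$ to $Y$, and $\Irr(Y/Z)$ permutes these extensions regularly. As $Q$ is fixed-point-free on $Y/Z$, exactly one extension is $Q$-invariant. So $C$ fixes both this extension and the different one corresponding to $\chi$. Their quotient is a non-trivial $C$-invariant character of $Y/Z$, contrary to \eqref{e-fpf}.

Hence $\Gamma\cap C=D$. The group $D$ fixes some member of $\theta^R$, and this member occurs in $v$ because $R$ fixes $v$. So we may assume that $D$ fixes $\theta$. Since $Q_\theta\leqslant K$, Lemma~\ref{l-dual} gives $y\in Q$ with $A_{\theta^y}=\Gamma\cap C=D$. Both $\theta$ and $\theta^y$ are fixed by $D$, so we may choose $y\in C_Q(D)$. Now $(ve_\theta)^y$ is a non-zero vector of $Ve_{\theta^y}$ fixed by $A_{\theta^y}$. This contradicts Lemma~\ref{l-idem}.

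\medskip
\noindent\textbf{Case 2: $\theta_K$ is $Q$-invariant.} Then $\theta_K$ is non-linear, of degree $p^n$, say. The group $Q$ centralizes the cyclic centre of $\tilde P=P_K/\ker\theta_K$, so this centre is the image of $Z$. Hence $\tilde P$ is extra-special. The algebra $\mathcal A=kP_K\,e_{\theta_K}$ is the full endomorphism algebra of the module $W$ affording $\theta_K$, and $W$ extends to a module for $\tilde P\rtimes(Q/K)$.

Since $(p,s)$ is not critical, $s\neq p^n+1$. By Theorem~\ref{t-hh}, the group $Q/K$ has $s$ eigenspaces on $W$. The projections onto them form a set $\mathcal E\subset\mathcal A$ of $s$ orthogonal $Q$-invariant idempotents, which does not depend on the extension chosen. The group $\Irr(Q/K)$ permutes $\mathcal E$ regularly by shifting the eigenvalues.

All members of $\theta^Q$ have the same constituent $\theta_K$ on $P_K$. So the stabilizer $\Gamma_K$ of $K$ in $\Gamma$ acts on $\mathcal E$, compatibly with its action on $\Irr(Q/K)$. By Glauberman's lemma it fixes some $\eta_0\in\mathcal E$. Any other element $\eta\in\mathcal E$ differs from $\eta_0$ by a non-trivial power of $\mu$, and so has stabilizer $\Gamma\cap C$ in $\Gamma_K$.

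Let $\gamma$ run over representatives of the right cosets of $\Gamma_K$ in $\Gamma$ other than $\Gamma_K$ itself, and put
$$e=\eta e',\qquad e'=e_{\theta^Q}\prod_{\gamma}\eta_0^{\,\gamma}.$$
Apart from the central factor $e_{\theta^Q}$, the factors of $e$ lie in the group algebras of different subgroups $P_{K^\gamma}$. So they commute, and $e$ is an idempotent. It acts non-trivially on the module affording $\theta$, which is the tensor product of the modules affording the characters $\theta_{K'}$. Also $e$ is fixed by $Q$ and by $\Gamma\cap C$.

For $a\in A\setminus(\Gamma\cap C)$ we have $ee^a=0$. If $a\notin\Gamma$, this is due to the factor $e_{\theta^Q}$. If $a\in\Gamma$, then the factor of $e^a$ belonging to $K$ is an element of $\mathcal E$ different from $\eta$. By Lemma~\ref{l-idem},
\begin{equation}\label{e-piece}
C_{Ve}(\Gamma\cap C)=0 .
\end{equation}

On the other hand,
\begin{equation}\label{e-fixed}
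C_{Ve}(D)\neq0 .
\end{equation}
Indeed, the span of $\Omega$ is a $P$-module with constituent $\theta$, so $\omega e\neq0$ for some $\omega\in\Omega$. As $e$ is $Q$-invariant, the same is true for every point of $\omega^Q$. The group $D$ stabilizes this orbit, hence fixes a point of it, and $D$ also fixes $e$.

By \eqref{e-piece} and \eqref{e-fixed}, $\Gamma\cap C\neq D$, so $C\leqslant\Gamma$. By Lemma~\ref{l-theta} the group $C/D$, of prime order $r$, acts on $\tilde P$. It centralizes $Z(\tilde P)$ and commutes with $Q/K$. By \eqref{e-fpf} it is fixed-point-free on $\tilde P/Z(\tilde P)$, and $r\neq p$. Since also $r\neq s$, the group $T=(C/D)\times(Q/K)$ is cyclic and satisfies the hypothesis of Theorem~\ref{t-hh}.

Extend $W$ to $\tilde P\rtimes T$. At most one character of $T$ is missing from $W$. So $W\eta$ contains all characters of $C/D$, for all but at most one $\eta\in\mathcal E$. We may assume that the idempotent $\eta$ used above has this property. For odd $s$ there are at least two choices of $\eta\neq\eta_0$. For $s=2$ the group $\Gamma_K$ has odd order and fixes both members of $\mathcal E$, so we can choose $\eta$ first and take the other member as $\eta_0$.

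Now $Ve_{\theta_K}\cong W\otimes V'$ as a $P_KC$-module, where $V'=\operatorname{Hom}_{P_K}(W,V)$ is a $C$-module. The idempotent $e'$ is $C$-invariant and commutes with $\mathcal A$. Therefore
$$Ve\cong W\eta\otimes V''$$
for a $C$-submodule $V''$ of $V'$. The group $D$ acts trivially on $W$, so $C_{V''}(D)\neq0$ by \eqref{e-fixed}. Choose an eigenvector of $C/D$ in $C_{V''}(D)$. Its tensor product with an eigenvector in $W\eta$ for the inverse character is a non-zero vector of $Ve$ fixed by $C$. This contradicts \eqref{e-piece} and completes the proof of Proposition~\ref{p-two}. \qed

\section{Proof of Theorems~\ref{t1} and~\ref{t2}}

We prove the two theorems together, in the form
\begin{equation}\label{e-main}
h(G)\leqslant\ell(A)+\max\{h(H)-1,0\}+\varepsilon(H)
\end{equation}
for any admissible $H$. We may assume that $G\neq1$.

Take an $A$-tower of length $h(G)$ as in Lemma~\ref{l-exist}. All terms but the last lie in a quotient of $G/F(G)$. Call such a term $P_i$ \emph{special} if $p_i$ divides $|H|$, and \emph{ordinary} otherwise. An ordinary term is abelian, of order coprime to $|A|$.

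A prime that belongs to an ordinary term belongs to no other term, except possibly the last. Indeed, two such terms would generate a subgroup of an abelian Sylow subgroup, whereas they do not commute by Lemma~\ref{l-sub}.

Suppose that the special terms form $m$ maximal runs of consecutive terms, of lengths $t_1,\dots,t_m$, with $m\geqslant 1$. In the sequence of all special terms, two consecutive primes can be equal only where one run ends and the next begins. Omitting at most $m-1$ terms, we therefore obtain a tower, by Lemma~\ref{l-sub}. It lies in a conjugate of the image of $H$. Hence
$$\sum_{j=1}^m(t_j-1)\leqslant h(H)-1 .$$

Now return to the original tower and delete all but the last term of each run. By Lemma~\ref{l-sub} we get a tower, to which we apply Lemma~\ref{l-irr}. Denote the result again by $P_1,\dots,P_h$. No two special terms are consecutive, and
$$h\geqslant h(G)-\max\{h(H)-1,0\}.$$
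It remains to prove that $h\leqslant\ell(A)+\varepsilon(H)$.

For $i<h$ let $V_i$ be the dual of $E_i$, with scalars extended to the algebraic closure of $\mathbb F_{p_i}$. To define $V_h$, take an irreducible $X_{h-1}$-constituent of $E_h$ over the algebraic closure of $\mathbb F_{p_h}$. By the Fong--Swan theorem \cite[Theorem~10.1]{nav}, its Brauer character is afforded by a complex $X_{h-1}$-module, and this module is $V_h$.

By Lemmas~\ref{l-fpf} and~\ref{l-irr}, $C_{V_i}(A)=0$ for all $i$. For $i>1$, the group $P_{i-1}$ acts on $V_i$ through $\bar P_{i-1}$, without non-zero fixed vectors. For $i=h$ these statements follow from the Brauer character, since the $p_h$-complement of $A$ and $P_{h-1}$ have order prime to $p_h$.

Let $\varepsilon_i$ be the number of indices $j$ with $1\leqslant j\leqslant i-2$ such that $P_j$ is ordinary, $P_{j+1}$ is special, $\bar P_{j+1}$ is non-abelian, and $(p_{j+1},p_j)$ is critical. The primes $p_j$ counted here are distinct, so $\varepsilon_h\leqslant\varepsilon(H)$. We prove the following statement by induction on $i$.
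\begin{itemize}
\item[$(*_i)$] For every non-zero $v\in V_i$ there is $g\in P_1\cdots P_{i-1}$ such that $\ell(A:A_{v^g})\geqslant i-\varepsilon_i$.
\end{itemize}
The statement $(*_1)$ holds because $C_{V_1}(A)=0$. Let $1\leqslant i<h$ and $0\neq v\in V_{i+1}$. Below we identify the characters of an elementary abelian group $E_j$ with the linear functionals on it, which lie in $V_j$.

Suppose first that $P_i$ is ordinary or that $i=1$. Then $\bar P_i=E_i$ is abelian and is centralized by the Sylow $p_i$-subgroup of $A$. For $i=1$ this follows from the irreducibility of $\bar P_1$. Let $\lambda$ be a character of $\bar P_i$ occurring in $v$; it is non-trivial. By $(*_i)$, after translating $v$ and $\lambda$ by the same element, we may assume that $\ell(A:A_\lambda)\geqslant i-\varepsilon_i$. Proposition~\ref{p-one} then gives $(*_{i+1})$.

Suppose next that $P_i$ is special and $i>1$. Then $Q=P_{i-1}$ is ordinary. The field of $V_{i+1}$ either has characteristic $0$, or has characteristic $p_{i+1}$ with $P_{i+1}$ ordinary. In the latter case $p_{i+1}$ does not divide $p_{i-1}p_i|A|$. So (i)--(iii) of Section~\ref{s-hh} hold for $Q$, $P=\bar P_i$ and $V=V_{i+1}$.

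Choose $K$ attached to $v$ and a character $\mu$ of $Q$ with kernel $K$. Then $\mu$ is a non-trivial character of $E_{i-1}$. By $(*_{i-1})$, after translating $v$, $K$ and $\mu$ by the same element of $P_1\cdots P_{i-2}$, we may assume that
$$\ell(A:A_\mu)\geqslant i-1-\varepsilon_{i-1}.$$
Proposition~\ref{p-two} increases this by $2$ for a suitable translate of $v$, except when $\bar P_i$ is non-abelian and $(p_i,p_{i-1})$ is critical. In that case it increases it by at least $1$, and $\varepsilon_{i+1}\geqslant\varepsilon_{i-1}+1$. Thus $(*_{i+1})$ holds in both cases.

Finally, $(*_h)$ gives $\ell(A)\geqslant h-\varepsilon_h\geqslant h-\varepsilon(H)$, which proves \eqref{e-main}. \qed

\begin{remark}\label{r-sharp}
The usual twisted wreath products show that the bound $\ell(A)$ in Theorem~\ref{t1} is attained by non-coprime actions.

Let $A=A_0>A_1>\dots>A_n=1$ be a composition series. Choose primes $p_i\neq|A_{i-1}:A_i|$ with $p_i\neq p_{i+1}$. Let $W_i$ be a non-trivial irreducible $\mathbb F_{p_i}(A_{i-1}/A_i)$-module. Put $G_{n+1}=1$. Given the $A_i$-group $G_{i+1}$, let $B_i$ be the group obtained by inducing it to $W_iA_{i-1}$, and put $G_i=B_i\rtimes W_i$.

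Each direct factor of $B_i$ has stabilizer $A_i$ in $A_{i-1}$. So by downward induction $A_{i-1}$ is fixed-point-free on $G_i$, and $h(G_1)=n=\ell(A)$.

Suppose that a prime $p$ accounts for at most half of the prime factors of $|A|$. We can then order the series so that $p_i=p$ is allowed for all even $i$. For odd $i$, take distinct odd primes that are not Fermat primes and do not divide $p|A|$. A Sylow $p$-subgroup $H$ of $G_1/F(G_1)$ is then admissible, and $\varepsilon(H)=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ber} T. R. Berger, Nilpotent fixed point free automorphism groups of solvable groups, \emph{Math. Z.} \textbf{131} (1973), 305--312.

\bibitem{dad} E. C. Dade, Carter subgroups and Fitting heights of finite solvable groups, \emph{Illinois J. Math.} \textbf{13} (1969), 449--514.

\bibitem{eg} G. Ercan and \.I. \c{S}. G\"ulo\u{g}lu, Noncoprime cyclic actions: a best possible bound, arXiv:2612.43996.

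\bibitem{gro} F. Gross, Solvable groups admitting a fixed-point-free automorphism of prime power order, \emph{Proc. Amer. Math. Soc.} \textbf{17} (1966), 1440--1446.

\bibitem{ge} \.I. \c{S}. G\"ulo\u{g}lu and G. Ercan, Fixing size and Fitting height, arXiv:2606.07242.

\bibitem{hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{isa} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem{jab} E. Jabara, The Fitting length of finite soluble groups II: Fixed-point-free automorphisms, \emph{J. Algebra} \textbf{487} (2017), 161--172.

\bibitem{km} E. I. Khukhro and W. A. Moens, Fitting height of finite groups admitting a fixed-point-free automorphism satisfying an additional polynomial identity, arXiv:2201.08607.

\bibitem{nav} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge Univ. Press, Cambridge, 1998.

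\bibitem{shu} E. Shult, On groups admitting fixed point free abelian operator groups, \emph{Illinois J. Math.} \textbf{9} (1965), 701--720.

\bibitem{tho} J. G. Thompson, Finite groups with fixed-point-free automorphisms of prime order, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{45} (1959), 578--581.

\bibitem{tur} A. Turull, Fitting height of groups and of fixed points, \emph{J. Algebra} \textbf{86} (1984), 555--566.

\bibitem{ty} Turull and Yang, the proof of the coprime Fitting height conjecture, cited as reference [13] in \cite{eg}.

\end{thebibliography}
\end{document}
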